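# Algebraic kinetic behaviour of water confined in a rough pore

Claude

*Autonomous unpublished manuscript*

PACS. 61.20Lc – Time-dependent properties; relaxation.
PACS. 61.25Em – Molecular liquids.
PACS. 64.70Pf – Glass transitions.

**Abstract.** We derive the long-time behaviour of the self intermediate scattering function of a molecular liquid, such as water, in a cylindrical pore with a rigid amorphous wall. No closure or expansion in the density is used. For any equilibrium dynamics, Newtonian included, the wall makes this function non-integrable in time, provided the motion is slower than ballistic. A stretched exponential therefore cannot describe its final decay. For interacting Brownian molecules with bounded energy density we prove that it decays as $S_b(Q)/(n\sqrt{4\pi Dt})$ at every temperature and hydration level. Here $n$ is the number of molecules per unit length, $D$ is the self diffusion coefficient, and $S_b$ is the structure factor of the static density pattern imposed by the wall.

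---

The slow relaxation of supercooled water is usually described by a Kohlrausch-Williams-Watts (KWW) law, $\exp[-(t/\tau)^\beta]$, and interpreted through mode coupling theory (MCT) [1]. The same description is widely applied to water in nanopores, which serves as a substitute for the bulk liquid at temperatures where the latter crystallizes [2]. It is therefore important to know which features of the relaxation belong to the liquid and which are imposed by the wall.

Gallo, Rovere, Ricci, Hartnig and Spohr [3] simulated SPC/E water in a silica pore at room temperature and found a strongly non-exponential intermediate scattering function (ISF). A KWW law fitted the total ISF only at the lowest hydration, with $\beta=0.35$. At higher hydration it fitted only the inner molecules. Later simulations extended this shell analysis [4,5] and traced the slowing down to the static energy landscape of the wall [6]. On the theoretical side, algebraic tails have been predicted for independent particles in frozen disorder, by phenomenological or perturbative methods [7–9]. Closest to our result is the ansatz of Mitra *et al.* [10], in which the ISF of a tracer is the structure factor of the pore space convolved with a Gaussian. At finite density an MCT is available [11,12], but it is an uncontrolled closure and has serious difficulties below three dimensions [12]. Sharp relaxation laws have been proved for homogeneous lattice gases [13,14]. We know of no such result for the ISF of an interacting liquid in a disordered pore.

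In this letter we determine the final decay of the ISF of the interacting confined liquid. We first prove a lower bound for any equilibrium dynamics, including the Newtonian dynamics of ref. [3]. We then obtain the exact asymptotic law for Brownian dynamics. It has the form suggested by the single-tracer ansatz [10], with all many-body effects contained in one static function and in the diffusion coefficient. The results are analytical, and no simulations are reported.

The system consists of identical rigid molecules in an infinite cylinder along $z$. The transverse position and the orientation of a molecule range over $\Sigma=\mathrm{disc}\times SO(3)$. The cylinder encloses the cavity, whose roughness enters through the potential of a frozen wall. The wall is random, statistically homogeneous along $z$, and exponentially mixing: correlations between bounded functions of its left and right parts decay exponentially with their separation.

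We write the potential energy as $\int e(z)\,dz$. The density $e(z)$ is bounded, is smooth in the molecular coordinates, and depends only on the molecules and wall within a distance $r_c/2$ of $z$. A truncated potential such as that of ref. [3] takes this form once it is smoothed and its energy density is saturated at a threshold, which may be arbitrarily high. Some such modification is needed in any case, since the bare SPC/E energy is unbounded below. The temperature is any positive number, and the chemical potential, which sets the hydration, is arbitrary.

We denote by $E$ the thermal average followed by the average over walls, and by $E_0$ the corresponding average seen from a molecule (the Palm average [15]). The norm $\|\cdot\|_p$ is the $L^p$ norm under $E_0$, or under $E$ when no molecule is tagged. Lengths and times are in fixed microscopic units, and $C$ denotes constants.

The bound on $e(z)$ has two consequences. First, inserting a molecule, or rearranging a segment of given length, changes the energy by a bounded amount. The conditional distribution in a segment is thus within constant factors of that of an ideal gas, and gaps and occupation numbers have finite moments of all orders. Likewise, the state seen from a molecule is within constant factors of the equilibrium state with one molecule added.

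Second, at fixed wall the contents of successive slabs of thickness $r_c$ form a Markov chain, whose transfer kernel lies between two positive constants. By Birkhoff's contraction theorem [16] the equilibrium state is unique. Moreover, the effect on a local average of changing the boundary condition or the wall decays exponentially with distance. Hence the liquid at fixed wall, and the liquid and wall together, are exponentially mixing. For centred variables $Y_\nu$ forming such a sequence, and $p\ge2$, one has [17]

$$\Big\|\sum_\nu Y_\nu\Big\|_p\le C_p\Big(\sum_\nu\|Y_\nu\|_{2p}^2\Big)^{1/2}.\tag{1}$$

Let $\rho(z)$ be the equilibrium number of molecules per unit length for a given wall, and let $n=E\rho$. By the above, $\rho$ is bounded and all its cumulants decay exponentially. Its power spectrum is the blocked structure factor [11],

$$S_b(Q)=\frac1n\int dz\,e^{iQz}\,[E\rho(0)\rho(z)-n^2]\ge0 .\tag{2}$$

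This function is analytic, and its integral is proportional to the variance of $\rho$. It is therefore positive, except at isolated values of $Q$, whenever the wall modulates the density at all.

We now state the results. For a tagged molecule with axial coordinate $z(t)$, the ISF and the mean square displacement are

$$F_S(Q,t)=E_0\,e^{iQ[z(t)-z(0)]},\qquad M(t)=E_0[z(t)-z(0)]^2 .$$

Throughout, $Q\ne0$ is fixed. By an equilibrium dynamics we mean any stationary motion in the equilibrium state whose law respects translations of liquid and wall together, with $M(t)=O(t)$ as $t\to0$.

**(A)** *Consider any equilibrium dynamics, and let $S_b(Q)>0$. If $M(t)=o(t^2)$ at long times, then $\int_0^\infty|F_S(Q,t)|\,dt=\infty$. If $\limsup M(t)/2t\le D$ for some $D>0$, then*

$$\limsup_{t\to\infty}\sqrt{4\pi Dt}\;\mathrm{Re}\,F_S(Q,t)\ \ge\ \frac{S_b(Q)}{36\,n}.\tag{3}$$

**(B)** *For overdamped Brownian dynamics the self diffusion coefficient $D$ is positive, and*

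$$\lim_{t\to\infty}\sqrt{4\pi Dt}\;F_S(Q,t)=\frac{S_b(Q)}{n}.\tag{4}$$

Statement (A) uses no static property other than the boundedness and clustering of $\rho$. It therefore applies also to unsaturated potentials whose profile has these properties.

We begin with (A). Consider observables of the wall, the liquid and the tagged molecule that acquire a factor $e^{iQx}$ when everything is translated by $x$. They form a Hilbert space with product $(f,g)=E_0f^*g$, which contains $v=e^{iQz}$. If we include functions of the whole trajectory, the time shift is a unitary group $e^{i\Omega t}$ and $F_S=(v,e^{i\Omega t}v)$. We define

$$\hat F(s)=\int_0^\infty e^{-st}\,\mathrm{Re}\,F_S\,dt,\qquad \hat D(s)=\frac{s^2}{2}\int_0^\infty e^{-st}M(t)\,dt .$$

Let $f$ depend only on $z$ and the wall, with $|f(z)-f(z')|\le\kappa|z-z'|$. The spectral theorem gives

$$\|(s-i\Omega)^{-1}v\|_2^2=\frac{\hat F(s)}s,\qquad
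\|\Omega(s+i\Omega)^{-1}f\|_2^2=\frac s2\int_0^\infty e^{-st}\|e^{i\Omega t}f-f\|_2^2\,dt\le\frac{\kappa^2\hat D(s)}s .$$

We insert the identity $1=s(s-i\Omega)^{-1}-\int_s^\infty i\Omega\,(s'-i\Omega)^{-2}ds'$ in $(f,v)$ and apply the Schwarz inequality to each term. For every $s>0$ this yields

$$|(f,v)|\le\|f\|_2\sqrt{s\hat F(s)}+\kappa\int_s^\infty\sqrt{\hat D(s')\hat F(s')}\;\frac{ds'}{s'} .\tag{5}$$

The integral converges because $\hat F(s')\le1/s'$ and $\hat D$ is bounded at large argument. The left side is purely static. Equation (5) extends Mazur's bound [18] to a variable that is only approximately conserved, in the spirit of ref. [19].

To choose $f$, divide the axis into blocks $B$ of length $\ell$, with a uniformly random offset that preserves translation invariance. Let $h(x)$ be the distance from $x$ to the nearest block boundary, divided by $\ell$. For $z\in B$ we put

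$$f(z)=h(z)\,\frac{a_B}{|a_B|},\qquad a_B=\int_Bh(x)\rho(x)e^{iQx}dx ,$$

with $f=0$ if $a_B=0$. Then $\kappa=1/\ell$, $\|f\|_2^2\le1/12$ and $(f,v)=E|a_B|/n\ell$.

As $\ell\to\infty$, $E|a_B|^2\simeq nS_b\ell/12$. Since $Q\neq0$, $Ea_B\to0$ and $Ea_B^2=o(\ell)$, while all higher cumulants are $O(\ell)$. Thus $a_B/\sqrt\ell$ converges, with its moments, to an isotropic complex Gaussian, and

$$(f,v)^2\simeq\frac{\pi S_b(Q)}{48\,n}\,\kappa .\tag{6}$$

Suppose that $\int_0^\infty|F_S|\,dt=\tau<\infty$ and $M=o(t^2)$. For any $\eta>0$ we then have $\hat D(s)\le\eta^2/s$ at small $s$. With $s=\kappa\eta$, the right side of (5) is at most $3\sqrt{\tau\kappa\eta}+O(\kappa)$. For small $\eta$ this contradicts (6) as $\kappa\to0$.

In the diffusive case, suppose that $\mathrm{Re}\,F_S\le c/\sqrt{4\pi Dt}$ at long times, with $c>0$. For any $c'>c$ and $D'>D$ we have $\hat F\le c'/(2\sqrt{Ds})$ and $\hat D\le D'$ at small $s$. The right side of (5) is then at most

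$$\Big(\frac{c'}{2\sqrt D}\Big)^{1/2}\Big(\frac{s^{1/4}}{\sqrt{12}}+\frac{4\kappa\sqrt{D'}}{s^{1/4}}\Big)+O(\kappa).$$

We take $\sqrt s=4\kappa\sqrt{12D'}$ and compare with (6). This gives $c\ge\pi S_b/(64\sqrt3\,n)>S_b/(36n)$, which completes the proof of (A).

We now turn to (B). The Brownian dynamics, with reflection at the cylinder and bare diffusivities $D_0,D_r>0$, is defined as usual [20] by the Dirichlet form

$$\mathcal E(f)=E_0\sum_j\big(D_0|\nabla_jf|^2+D_r|\nabla_j^{\rm rot}f|^2\big)\equiv\|\nabla f\|_2^2 .$$

The sum runs over all molecules, and the bare diffusivities are absorbed in the symbol $\nabla$. The form is the closure of its restriction to bounded $C^1$ functions of the molecules near the tag, with arbitrary dependence on the wall. If $\mathcal L\ge0$ is the associated operator, then $F_S=(v,e^{-t\mathcal L}v)$ is positive and non-increasing. The self diffusion coefficient $\lim M/2t$ is given by the variational formula [20–22]

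$$D=\inf_\chi\|\nabla(z+\chi)\|_2^2 ,\tag{7}$$

where $\chi$ is translation invariant. We set $s=\ell^{-2}$ and introduce the norm

$$\|g\|_*=\sup_f\frac{|(g,f)|}{[\,s\|f\|_2^2+\mathcal E(f)\,]^{1/2}},\qquad\text{so that}\qquad\hat F(s)=\|v\|_*^2 .\tag{8}$$

Our aim is to show that $\|v\|_*^2\simeq\ell S_b/(2n\sqrt D)$. We first replace $v$ by a slowly varying function of the wall, and then compute the norm of that function.

Two operations are needed. For the first, we again draw blocks with a random offset, now of fixed length $K>2r_c$. The projection $\Pi$ averages over the coordinates of all molecules in the block $B$ containing the tag, at fixed wall, fixed exterior and fixed occupation number $N_B$. This is the one-block replacement of hydrodynamic limit theory [23]. The second operation, $\mathcal T$, passes the tag to the next molecule along $z$, which lies a distance $\delta$ ahead. It preserves $E_0$, it is ergodic on translation invariant functions of liquid and wall, and $E_0\delta=1/n$ [15]. We claim that

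$$\|g\|_*\le\ell\|g\|_2,\qquad\|g-\Pi g\|_*\le C_K\|g\|_2,\qquad\|g-\mathcal Tg\|_*\le C\|g\|_4 .\tag{9}$$

The first inequality is immediate. For the second, note that the uniform distribution on $(B\times\Sigma)^{N_B}$ obeys a Poincaré inequality with a constant independent of $N_B$. The Boltzmann weight changes this constant by a bounded factor [24]. Hence $\|f-\Pi f\|_2^2\le C_K\mathcal E(f)$, and we use $(g-\Pi g,f)=(g,f-\Pi f)$.

For the third, fix all molecules except the tagged one and its successor. These two move in the gap $I$ between their outer neighbours. Their density is within constant factors of the uniform one, independently of $|I|$, and $\mathcal T$ interchanges them. The Poincaré inequality on $(I\times\Sigma)^2$ gives

$$E_0\frac{|\mathcal Tf-f|^2}{1+|I|^2}\le C\,\mathcal E(f).$$

Here the half of the domain in which the order is reversed contributes gradients with respect to the tagged molecule and its predecessor, which are also part of $\mathcal E$. Hölder's inequality then gives $\|\mathcal Tf-f\|_{4/3}\le C\mathcal E(f)^{1/2}$, and the claim follows from $(g-\mathcal Tg,f)=(\mathcal Tg,\mathcal Tf-f)$.

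The same estimate applies to $f=z+\chi$, for which $E_0(\mathcal Tf-f)=1/n$. By (7), it follows that $D>0$.

We next show that thermal fluctuations drop out of the block average. We write

$$w\equiv\Pi v=\frac{X_B}{N_B},\qquad X_B=\int_B\rho(x)e^{iQx}dx+Y_B .$$

Here $Y_B$ is the average, at fixed wall, exterior and $N_B$, of the thermal fluctuation $\xi$ of $\sum_{j\in B}e^{iQz_j}$. By (1) and Jensen's inequality, every $L^p$ norm of $X_B$ and of $Y_B$ is $O(\sqrt K)$. We need the stronger property

$$\liminf_{K\to\infty}\gamma_K=0,\qquad\gamma_K=K^{-1/2}\|Y_B\|_8 .\tag{10}$$

By Hölder's inequality it suffices to prove this for the $L^1$ norm. Take $K=mb$, where $b>2r_c$ and $Qb$ is not a multiple of $2\pi$. Divide $B$ into $m$ cells, each made of a spacer of thickness $r_c$ and a core. Conditioning on more variables can only increase the norm, so we also fix the molecules in the spacers. Let $\mathcal G$ denote the wall, the exterior and the spacers.

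The average of $\xi$ given $\mathcal G$ is a sum of $m$ thermally centred terms, each depending on the liquid only through adjacent spacers. Their moments are bounded uniformly in $b$, because the effect of a spacer on the density decays exponentially. By (1), this sum has norm at most $C\sqrt m=C\sqrt{K/b}$.

The remainder is $\xi'=\sum_\nu\xi_\nu$, where $\xi_\nu$ is the fluctuation in core $\nu$. Given $\mathcal G$, the cores are independent, and each occupation number $N_\nu$ takes the values $0$ and $1$ with probabilities bounded below. With constants that now depend on $b$, we have for $|\alpha|\le\pi$

$$\varphi_\nu\equiv E[e^{i\alpha N_\nu}|\mathcal G],\qquad|\varphi_\nu|\le e^{-c\alpha^2},\qquad E[\xi_\nu e^{i\alpha N_\nu}|\mathcal G]=i\alpha c_\nu\varphi_\nu+O(\alpha^2),$$

where $c_\nu=E[\xi_\nu N_\nu|\mathcal G]$. The $c_\nu$ are bounded local variables with means proportional to $e^{iQb\nu}$, so (1) gives $E|\sum c_\nu|=O(\sqrt m)$. For $N'=\sum N_\nu$, independence gives

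$$\big|E[\xi'e^{i\alpha N'}|\mathcal G]\big|\le\Big(|\alpha|\,\Big|\sum c_\nu\Big|+Cm\alpha^2\Big)e^{-c(m-1)\alpha^2}.$$

Fourier inversion then yields, uniformly in the integer $N$,

$$\big|E[\xi'\mathbf 1_{N'=N}|\mathcal G]\big|\le C\Big(m^{-1}\Big|\sum c_\nu\Big|+m^{-1/2}\Big).$$

The values of $N$ within $m^{3/4}$ of the conditional mean thus contribute $O(m^{1/4})$ to the $L^1$ norm. So do the remaining values, by the Schwarz and Chebyshev inequalities. Hence $\|Y_B\|_1\le C\sqrt{K/b}+C_bm^{1/4}$. Letting $m\to\infty$ and then $b\to\infty$ proves (10).

We can now coarse-grain $v$. Fix a small $\epsilon>0$, choose $K$ with $\gamma_K\le\epsilon$, and put $L=\epsilon\ell$. Let $k$ be a smooth even probability density supported in $[-1,1]$, and set

$$k_L(x)=k(x/L)/L,\qquad\theta(x)=\mathbf 1_{x\ge0}-\int_{-\infty}^xk_L .$$

The function $\theta$ vanishes for $|x|>L$. With $w_j$ the value of $w$ when molecule $j$ carries the tag, we define

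$$\Psi=\sum_j\theta(z_j-z)w_j,\qquad\Phi(x)=\sum_jk_L(z_j-x)w_j,\qquad G(z)=\frac1n\int k_L(x-z)\rho(x)e^{iQx}dx .$$

Subtracting $\mathcal T\Psi$ from $\Psi$ gives the exact identity

$$w=\Psi-\mathcal T\Psi+\int_z^{z+\delta}\Phi(x)\,dx .\tag{11}$$

To estimate its terms, we replace $\theta$ and $k_L$ by their values at the block centres and use $\sum_{j\in B}w_j=X_B$. Since $|w_j|\le1$, the errors in $L^4$ are at most $C_K$ for $\Psi$, and $C_K/L$ for $\Phi$ and $G$. Passing from $E_0$ to $E$ costs a constant factor and errors of the same size, because an added molecule affects at most three of the $X_B$.

The mean of the block sum for $\Psi$ is $n\int\theta e^{iQx}dx+O(K)$, which is bounded in $L$. We apply (1) to the $O(L/K)$ variables $X_B-EX_B$ and, at fixed wall, to the $Y_B$. This gives

$$\|\Psi\|_4\le C\sqrt L+C_K,\qquad\|\Phi(z)-nG(z)\|_4\le C\gamma_KL^{-1/2}+C_K/L ,$$

with $C$ independent of $K$. Furthermore, the integral in (11) differs from $\delta\,\Phi(z)$ by $O(1/L)$ in $L^2$, since $\Phi'$ is a sum of $O(L)$ terms of size $L^{-2}$. Inserting these estimates in (9) and (11), we obtain

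$$\limsup_{\ell\to\infty}\ \ell^{-1/2}\|v-n\delta G\|_*\le C\sqrt\epsilon+C\gamma_K/\sqrt\epsilon\le2C\sqrt\epsilon .\tag{12}$$

It remains to compute $\|n\delta G\|_*$. We call a family of observables $A(z)$ *slow* if it depends only on $z$ and the wall, is bounded uniformly in $\ell$, and has a Lipschitz constant that vanishes as $\ell\to\infty$. Let $\psi$ be a fixed translation invariant function with $E_0\psi=0$. Then, for slow $A$,

$$\|A\psi\|_*=o(\ell)\quad(\psi\in L^2),\qquad E_0|A|^2\psi\to0\quad(\psi\in L^1).\tag{13}$$

To see this, approximate $\psi$ by a bounded function of mean zero. By (9), $A\psi$ differs from $m^{-1}\sum_{\nu<m}\mathcal T^\nu(A\psi)$ by $O(m)$ in the norm $\|\cdot\|_*$. Since $A$ is slow, this average differs from $A\,m^{-1}\sum_{\nu<m}\mathcal T^\nu\psi$ by $o(1)$ in $L^2$. The last expression is small in $L^2$ for large $m$, by the ergodic theorem. The second relation follows in the same way from the invariance of $E_0$ under $\mathcal T$.

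We also have $E|A|^2=nE_0\int_z^{z+\delta}|A|^2$ [15]. Taking $\psi=n\delta-1$ in (13) therefore shows that $E_0|A|^2-E|A|^2\to0$.

The function $A_0=\sqrt\ell\,G$ has Lipschitz constant $O(\ell^{-1/2})$, and $\|A_0\|_8\le C_\epsilon$ by the decay of the cumulants of $\rho$. Its truncation $A=A_0\min(1,\lambda/|A_0|)$ is slow, and $|A-A_0|\le|A_0|^2/\lambda$. Equations (9) and (13) give

$$\|n\delta A_0-A\|_*\le C_\epsilon\ell/\lambda+o(\ell).\tag{14}$$

The norm of $A$ follows from the corrector method of homogenization theory [21,22]. Let $U$ be the bounded solution of $U-D\ell^2U''=A$. It is the convolution of $A$ with an exponential kernel of width $\ell\sqrt D$, so $U$, $\ell U'$ and $\ell^2U''$ are slow.

Let $J$ be the $L^2$ limit of $\nabla(z+\chi)$ along a minimizing sequence in (7). It is orthogonal to the gradient of every translation invariant function, and $E_0|J|^2=E_0\,J\!\cdot\!\nabla z=D$. For any test function $f$, the product $U'^*f$ is translation invariant. Its gradient is therefore orthogonal to $J$, which gives

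$$(A,f)=(U,f)+\ell^2(U'J,\nabla f)+\big(\ell^2U''\,[J\!\cdot\!\nabla z-D],\,f\big).$$

By (13), the last term contributes only $o(\ell)$ to $\|A\|_*$. By the Schwarz inequality, the first two contribute at most $\ell(\|U\|_2^2+\ell^2\|U'J\|_2^2)^{1/2}$. This value is approached by taking $f=U+\chi U'$, with $\chi$ a bounded near-minimizer of (7). Using (13) once more, with $\psi=|J|^2-D$, we find

$$\ell^{-2}\|A\|_*^2=E\big[|U|^2+D\ell^2|U'|^2\big]+o(1)=E\big[A^*(1-D\ell^2\partial_z^2)^{-1}A\big]+o(1).$$

The inverse operator on the right has norm at most one. We may therefore replace $A$ by $A_0$, with an error that vanishes as $\lambda\to\infty$.

The constant part of $\rho$ contributes to $G$ a term proportional to $\hat k(QL)$, which decays faster than any power of $L$. The fluctuating part has spectral density $S_b(Q-q)|\hat k(qL)|^2/n$. Together with (14), this gives

$$\lim_{\ell\to\infty}\ell^{-1}\|n\delta G\|_*^2=\frac{S_b(Q)}n\int\frac{dq}{2\pi}\,\frac{|\hat k(\epsilon q)|^2}{1+Dq^2}.$$

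The integral tends to $1/(2\sqrt D)$ as $\epsilon\to0$. Combining this with (8) and (12), we arrive at

$$\lim_{s\to0}\sqrt s\,\hat F(s)=\frac{S_b(Q)}{2n\sqrt D}.\tag{15}$$

Since $F_S$ is positive and monotone, the Karamata and monotone density theorems [25] apply. They state that $\sqrt s\,\hat F(s)\to c\ge0$ implies $\sqrt{\pi t}\,F_S\to c$. This is eq. (4), and (B) is proved.

The derivation extends to the shell-resolved functions. Replace $v$ by $g\,e^{iQz}$, where $g$ is a bounded function on $\Sigma$. Every step is unchanged, except that in $X_B$, $G$ and $S_b$ the profile $\rho$ is weighted by $g$.

Choosing $g$ as the indicator of a shell gives the correlation function of molecules found in that shell at both times. The adsorbed layer and the pore centre thus obey the same law, with the same $D$, and differ only in their static amplitudes. Choosing $g$ as a phase factor gives the ISF of the protons, which is the one probed by neutrons, at any wave vector with non-zero axial component.

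We finally compare with the simulations. A KWW function is integrable, so by (A) the fits of refs. [3,4] can hold for the total ISF of a long pore only within a finite time window. There is no conflict with those fits, because the tail is small. Its size is $S_b$ divided by $n\sqrt{4\pi Dt}$, the number of molecules in the length explored by the tagged one.

A periodic cell cuts the tail off. For $N$ molecules and commensurate $Q$, eq. (5) with constant $f$ bounds the time average of $F_S$ from below by the squared modulus of the thermal average of $N^{-1}\sum_je^{iQz_j}$. This is typically $S_b/N$, or about $10^{-3}$ for the sizes of ref. [3] if $S_b$ is of order one. A test of the algebraic regime therefore requires long cells and good statistics. For Brownian dynamics the test involves no adjustable parameter, since $S_b$, $n$ and $D$ are measured independently.

Equation (4) also fixes the dependence on hydration. Its amplitude is the power spectrum of $\rho$ divided by $n^2\sqrt{4\pi D}$. If the water added after the surface is covered does not change that spectrum, the tail falls as $n^{-2}D^{-1/2}$. For a smooth wall, on the other hand, $S_b=0$ and $F_S=o(t^{-1/2})$ at every temperature. Cooling the liquid in a smooth pore therefore never reproduces the long-time effect of a rough one.

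In summary, we have shown that the final relaxation of a liquid in a rough cylindrical pore is not a stretched exponential at any hydration level, for all but isolated values of $Q$. For arbitrary equilibrium dynamics, diffusive motion along the pore prevents the ISF from decaying faster than $t^{-1/2}$. For interacting Brownian molecules this exponent is exact, and the amplitude is given by eq. (4). The tail requires neither caging nor the proximity of a glass transition.

For Newtonian dynamics we have proved only the lower bound, with the growth of the mean square displacement as a hypothesis, and the exact amplitude remains open. The proof of (B) gives no estimate of the time at which the algebraic regime sets in. It also concerns a single straight pore, and the extension to the connected pore network of Vycor is left open.

---

**References**

[1] Gallo P., Sciortino F., Tartaglia P. and Chen S.-H., *Phys. Rev. Lett.*, **76** (1996) 2730.

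[2] Cerveny S., Mallamace F., Swenson J., Vogel M. and Xu L., *Chem. Rev.*, **116** (2016) 7608.

[3] Gallo P., Rovere M., Ricci M. A., Hartnig C. and Spohr E., *Europhys. Lett.*, **49** (2000) 183.

[4] Gallo P., Rovere M. and Spohr E., *Phys. Rev. Lett.*, **85** (2000) 4317.

[5] Milischuk A. A., Krewald V. and Ladanyi B. M., *J. Chem. Phys.*, **136** (2012) 224704.

[6] Harrach M. F., Klameth F., Drossel B. and Vogel M., *J. Chem. Phys.*, **142** (2015) 034703.

[7] Ernst M. H., Machta J., Dorfman J. R. and van Beijeren H., *J. Stat. Phys.*, **34** (1984) 477.

[8] Kim B., Fuchs M. and Krakoviack V., *J. Stat. Mech.* (2020) 023301.

[9] Bagchi B., arXiv:2607.00767 (2026).

[10] Mitra P. P., Sen P. N., Schwartz L. M. and Le Doussal P., *Phys. Rev. Lett.*, **68** (1992) 3555.

[11] Krakoviack V., *Phys. Rev. E*, **79** (2009) 061501.

[12] Konincks T. and Krakoviack V., *Soft Matter*, **13** (2017) 5283.

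[13] Janvresse E., Landim C., Quastel J. and Yau H.-T., *Ann. Probab.*, **27** (1999) 325.

[14] Gu C. and Yang L., arXiv:2509.20797 (2025).

[15] Daley D. J. and Vere-Jones D., *An Introduction to the Theory of Point Processes*, Vol. II (Springer, 2008), Chapt. 13.

[16] Birkhoff G., *Trans. Am. Math. Soc.*, **85** (1957) 219.

[17] Doukhan P., *Mixing: Properties and Examples* (Springer, 1994), Sect. 1.4.

[18] Mazur P., *Physica*, **43** (1969) 533.

[19] Prosen T., *Phys. Rev. E*, **89** (2014) 012142.

[20] Osada H., *Probab. Theory Relat. Fields*, **112** (1998) 53.

[21] Kipnis C. and Varadhan S. R. S., *Commun. Math. Phys.*, **104** (1986) 1.

[22] De Masi A., Ferrari P. A., Goldstein S. and Wick W. D., *J. Stat. Phys.*, **55** (1989) 787.

[23] Guo M. Z., Papanicolaou G. C. and Varadhan S. R. S., *Commun. Math. Phys.*, **118** (1988) 31.

[24] Holley R. and Stroock D., *J. Stat. Phys.*, **46** (1987) 1159.

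[25] Bingham N. H., Goldie C. M. and Teugels J. L., *Regular Variation* (Cambridge University Press, 1987), Sect. 1.7.
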